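\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Mprim}{\Mcal_{\rm prim}}
\newcommand{\Mint}{\Mcal_{\rm int}}
\newcommand{\Mnod}{\Mcal_{\rm nod}}
\newcommand{\Mintell}{\Mcal_{\rm int}^{\rm ell}}
\newcommand{\Mnodell}{\Mcal_{\rm nod}^{\rm ell}}
\newcommand{\MKE}{\Mcal_{\rm KE}}
\newcommand{\MRF}{\Mcal_{\rm RF}}
\newcommand{\porb}{\pi_1^{\rm orb}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
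\newtheorem{proposition}[theorem]{Proposition}

\title[Shrinking the fibers of a K3 surface]{Moduli of genus one fibered K3 surfaces by shrinking the fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farb and Looijenga constructed moduli spaces of K\"ahler--Einstein K3 surfaces with a genus one fibration and determined their orbifold fundamental groups. We give a short proof of their theorems. By the Hodge index inequality, a primitive isotropic $(1,1)$-class of area between $0$ and $1$ on a unit volume K3 surface is a fiber class. It follows that the moduli space of all such fibrations is the product of a line with an explicit open subset of a torus bundle over a locally symmetric variety. The period mappings, the fundamental groups and the Jacobian construction can be read off from this description.
\end{abstract}
\maketitle

\section{Introduction}

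A \emph{K3 surface} is a compact, simply connected complex surface $X$ with trivial canonical bundle. A \emph{genus one fibration} of $X$ is a holomorphic map $\pi:X\to S\cong\PP^1$, taken up to isomorphism of $S$, whose general fiber is a connected curve of genus one. It is \emph{integral} if all fibers are reduced and irreducible, \emph{nodal} if moreover none has a cusp, and \emph{elliptic} if a holomorphic section has been chosen.

The moduli of these objects, in the presence of a Ricci-flat metric, were worked out by Farb and Looijenga \cite{FL}. This paper reproves their theorems on moduli spaces in three steps.
\begin{enumerate}
\item We write the period domain of Ricci-flat metrics in coordinates, one of which measures the area of a given isotropic class.
\item We show that this class is a fiber class when its area is small, and that it remains one when its area decreases.
\item We obtain the Jacobian fibration by adding to the holomorphic $2$-form a form pulled back from $S$.
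\end{enumerate}
No result proved in \cite{FL} is used.

\subsection{The moduli spaces and their period domains}

Let $M$ be the oriented $4$-manifold underlying a K3 surface. We consider the following structures on $M$, up to diffeomorphism.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
$\MRF$ & Ricci-flat metrics $g$ of unit volume\\
$\MKE$ & such $g$, with a complex structure $J$ making $g$ K\"ahler\\
$\Mprim$ & such $(g,J)$, with a genus one fibration of primitive fiber class\\
$\Mint$, $\Mnod$ & the loci in $\Mprim$ of integral, resp.\ nodal fibrations\\
$\Mintell$, $\Mnodell$ & integral, resp.\ nodal elliptic fibrations\\
\hline
\end{tabular}
\end{center}

An integral elliptic fibration with fiber class $e$ and section class $\sigma$ has a preferred Ricci-flat metric, whose K\"ahler class is proportional to $\sigma+3e$. This embeds $\Mintell$ in $\Mint$. Passing to the Jacobian fibration gives a map $\jac:\Mint\to\Mintell$ in the other direction. The discriminant maps $\Mintell$ to the orbifold $\Mcal^{\le2}_{(24)}$ of $\PSL_2(\CC)$-orbits of effective divisors of degree $24$ on $\PP^1$ with multiplicities at most $2$. It maps $\Mnodell$ to the locus $\Mcal_{(24)}$ of reduced divisors.

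The lattice $H=H^2(M;\ZZ)$ is even and unimodular, of signature $(3,19)$. A \emph{root} is a lattice vector of square $-2$. The positive $3$-planes in $H_\RR$ have a natural orientation, the \emph{spinor orientation}, and $\G$ denotes the group of isometries of $H$ preserving it. Fix isotropic vectors $e,f\in H$ with $e\cdot f=1$ and put
\[
\sigma:=f-e,\qquad L:=\{e,f\}^\perp\cong e^\perp/\ZZ e .
\]
The lattice $L$, called $H(e)$ in \cite{FL}, has signature $(2,18)$. Let $\G_e\subset\G$ be the stabilizer of $e$, and $\G(e)\subset\G_e$ that of $e$ and $f$. Then $\G_e=L\rtimes\G(e)$; see \S\ref{sub:lattices}.

The Grassmannian $D:=\Gr_2^+(L_\RR)$ of positive $2$-planes in $L_\RR$ is a bounded symmetric domain. A root $v\in L$ defines the complex hypersurface $D_v:=\{z\in D: z\perp v\}$. With $v$ running over the roots of $L$, put
\[
D^\circ:=D\smallsetminus\bigcup_v D_v,\qquad
Y:=(D\times L_\RR)\smallsetminus\bigcup_v\big(D_v\times\{b: v\cdot b\in\ZZ\}\big).
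\]
The group $\G_e$ acts on $Y$, with $\G(e)$ acting diagonally and $L$ translating the second factor.

\subsection{Topology of the moduli spaces}

The next two theorems together make up Theorems 1.3, 1.5--1.8 and 1.10 of \cite{FL}.

\begin{theorem}[{\bf Main theorem}, Farb--Looijenga]\label{thm:main}\leavevmode
\begin{enumerate}
\item All of the spaces above are connected moduli spaces. The inclusions, the forgetful maps, $\jac$ and the discriminant are morphisms, and $\jac$ takes $\Mnod$ to $\Mnodell$.
\item On orbifold fundamental groups, $\Mprim\to\MKE\to\MRF$ induces $\G_e\subset\G=\G$.
\item The period mapping identifies $\Mintell$ with $\G(e)\bs D^\circ$, the complement of an irreducible locally symmetric hypersurface in the quasi-projective orbifold $\G(e)\bs D$. Hence $\widetilde\G(e):=\porb(\Mintell)$ is an extension
\[
1\to\pi_1(D^\circ)\to\widetilde\G(e)\to\G(e)\to1 .
\]
The fiberwise involution, an element of the inertia subgroup of $\widetilde\G(e)$, maps to $-1\in\G(e)$.
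\item The map $\jac$ is a smooth fiber bundle of orbifolds having $\Mintell\subset\Mint$ as a section. It is fiberwise homotopy equivalent to the bundle of $20$-tori $\G(e)\bs(D^\circ\times L_\RR/L)$. The inclusion $\Mint\subset\Mprim$ induces on $\porb$ the map of split extensions $L\rtimes\widetilde\G(e)\to L\rtimes\G(e)$, so that
\[
\porb(\Mint)\cong\G_e\times_{\G(e)}\widetilde\G(e).
\]
\end{enumerate}
\end{theorem}

A loop in $\Mnod$ moves the $24$ points of the discriminant along a spherical braid. An \emph{elementary braid} is the half twist about an arc joining two of these points.

\begin{theorem}[{\bf The two degenerations}, Farb--Looijenga]\label{thm:deg}\leavevmode
\begin{enumerate}
\item The map $\porb(\Mnod)\to\porb(\Mint)$ is onto. Its kernel is normally generated by a loop tracing out the cube of an elementary braid, whose arc collapses in a degeneration to a cuspidal fiber.
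\item A general point of the hypersurface in Theorem \ref{thm:main}(3) is the period of a fibration with a fiber of Kodaira type ${\rm I}_2$. The subgroup $\pi_1(D^\circ)$ of $\widetilde\G(e)$ is normally generated by the square of a loop tracing out an elementary braid, whose arc collapses in a degeneration to such a fiber.
\end{enumerate}
\end{theorem}

We obtain Theorem \ref{thm:main} together with the following sharper statement, which determines the diffeomorphism types.

\begin{theorem}[{\bf Product structure}]\label{thm:product}
There is an isomorphism of orbifolds
\[
\Mprim\cong(\G_e\bs Y)\times\RR .
\]
It takes $\Mint$ to the image of $D^\circ\times L_\RR\times\RR$ and $\Mintell$ to the image of $D^\circ\times\{0\}\times\{0\}$, and it turns $\jac$ into the projection to $\G(e)\bs D^\circ$.
\end{theorem}

\subsection{Relation to earlier work}

In \cite{FL} the locus where $e$ is a fiber class is studied through a tower of two fibrations. Its intersections with the hyperbolic fibers are described by the Coxeter--Vinberg theory of chambers, and a slightly larger locus is contracted by a flow toward a section built with a partition of unity. Proposition \ref{prop:shrink} below replaces all of this. The Jacobian is treated there with the Leray spectral sequence and the Hodge theory of degenerating local systems; we need neither.

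Our ingredients have precedents. The coordinates are the usual horospherical ones. That $e$ is nef on suitable Siegel sets near the cusp is due to Odaka--Oshima \cite[Ch.~4]{OO}; see \cite[\S5]{EM} for a related argument in higher dimension. What we add is the use of a threshold that is uniform over the whole period domain to retract the moduli space onto a horosphere. Shrinking the fibers is the limit studied by Gross--Wilson \cite{GW}. The construction of the Jacobian in \S\ref{sec:jac} is also taken from \cite[\S1]{GW}; it is a degenerate twistor deformation in the sense of \cite{Ve,BDV}, and its effect on periods is recorded in \cite[\S2.3]{OT}. Lemma \ref{lem:fiber} is classical (compare \cite{PS}), and the treatment of the cusp in \S\ref{sub:cusp} is essentially that of \cite{FL}.

\subsection{Conventions}

We use the conventions of \cite[\S1.6]{FL}. Suppose that a group $G$ acts properly discontinuously, not necessarily faithfully, on a connected manifold $T$. Then $\porb(G\bs T)$ is the group of lifts of elements of $G$ to the universal cover of $T$, an extension of $G$ by $\pi_1(T)$. To show that $G\bs T$ is a \emph{moduli space}, one gives a $G$-equivariant family over $T$ from which each smooth family over a simply connected base is pulled back, uniquely up to $G$.

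\section{Preliminary material}

This section lists the standard facts on which the proof rests.

\subsection{Periods of Ricci-flat metrics}\label{sub:torelli}

A \emph{marking} of a K3 manifold $X$ is an isometry $H^2(X;\ZZ)\to H$ preserving spinor orientations. The \emph{period} of a metric on a marked $X$ is the positive $3$-plane $P\subset H_\RR$ of classes of self-dual harmonic forms. In the Grassmannian $\Gr_3^+(H_\RR)$ of positive $3$-planes, let $\Tcal$ be the set of those orthogonal to no root.

\begin{theorem}[{\bf Torelli theorem}; {\cite[Ch.~12.K]{Be}, \cite[Cor.~4.5]{Lo}}]\label{thm:torelli}
There is a smooth family over $\Tcal$ of marked K3 manifolds with unit volume Ricci-flat metric, whose member over $P$ has period $P$. Every smooth family of this kind has its periods in $\Tcal$ and is uniquely isomorphic, as a marked family, to the pullback of this one. In particular the action of $\G$ lifts to the family.
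\end{theorem}

The complex structures making a Ricci-flat metric of period $P$ K\"ahler are smoothly parametrized by the rays in $P$. The ray contains the K\"ahler class, and its orthogonal complement $\Pi\subset P$ is spanned by the real and imaginary parts of the class of a holomorphic $2$-form. Conversely, every K3 surface is K\"ahler (Siu), and each K\"ahler class contains a unique Ricci-flat K\"ahler form (Yau), which depends smoothly on parameters. See \cite{BHPV,Be}.

The set of $P$ orthogonal to a given root has codimension $3$ in the contractible manifold $\Gr_3^+(H_\RR)$. These sets are fixed by reflections in $\G$, so they form a locally finite family. Hence $\Tcal$ is simply connected, and so is the $2$-sphere bundle of rays over it. Their quotients by $\G$ are the moduli spaces $\MRF$ and $\MKE$.

\subsection{The stabilizer of $e$}\label{sub:lattices}

For $b\in L_\RR$, the \emph{Eichler transformation} $E_b$ is the isometry of $H_\RR$ given by
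\[
E_b(e)=e,\qquad E_b(f)=f+b-\tfrac12(b\cdot b)e,\qquad E_b(v)=v-(v\cdot b)e\quad(v\in L_\RR).
\]
We have $E_bE_c=E_{b+c}$, and $\gamma E_b\gamma^{-1}=E_{\gamma b}$ for $\gamma\in\G(e)$. If $b\in L$, then $E_b\in\G_e$. A vector $\kappa\in H_\RR$ with $\kappa\cdot e=1$ can be written uniquely as
\begin{equation}\label{eq:kappa}
\kappa=E_b(f+te):
\end{equation}
here $b$ is the component of $\kappa$ in $L_\RR$, and $2t=\kappa\cdot\kappa$. Applying this to $\kappa=\gamma f$ for $\gamma\in\G_e$ shows that $\G_e=L\rtimes\G(e)$.

Eichler's criterion \cite[Prop.~3.3]{GHS} implies that in an even unimodular lattice containing two orthogonal hyperbolic planes, primitive vectors of equal square are related by an isometry preserving the spinor orientation. So $\G$ is transitive on the primitive isotropic vectors of $H$, and $\G(e)$ is transitive on the roots of $L$.

\subsection{Fiber classes}\label{sub:fiber}

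On a K3 surface, line bundles correspond to integral classes $\alpha$ of type $(1,1)$, and Riemann--Roch reads
\[
h^0(\alpha)-h^1(\alpha)+h^0(-\alpha)=\tfrac12\,\alpha\cdot\alpha+2 .
\]
So if $\alpha$ is a root, then $\alpha$ or $-\alpha$ is effective. By adjunction an irreducible curve has square at least $-2$. A class is \emph{nef} if it has nonnegative degree on all curves.

If $\Pi\subset H_\RR$ is a positive $2$-plane orthogonal to $e$, then $\Pi^\perp$ has signature $(1,19)$. This gives the Hodge index inequality
\begin{equation}\label{eq:hodge}
\alpha\cdot\alpha\le0\quad\text{for }\alpha\in\Pi^\perp\cap e^\perp,\quad\text{with equality only if }\alpha\in\RR e .
\end{equation}

\begin{lemma}[{\bf Recognizing fibrations}]\label{lem:fiber}
Let $X$ be a marked K3 surface with K\"ahler class $\kappa$, on which $e$ has type $(1,1)$ and $e\cdot\kappa>0$. Let $z\in D$ be the projection to $L_\RR$ of its $2$-plane $\Pi$.
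\begin{enumerate}
\item The class $e$ is the fiber class of a genus one fibration if and only if it is nef. In that case the fibration is given by $|e|$, and $h^1(e)=h^2(e)=0$.
\item Such a fibration is integral if and only if $z\in D^\circ$.
\item If it is integral and $\Pi=z$, then it has a unique section of class $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A fiber class is nef. Conversely, let $e$ be nef. We have $h^2(e)=h^0(-e)=0$, so $h^0(e)\ge2$. Let $N$ and $F$ be the moving and fixed parts of $|e|$. The numbers $e\cdot N$ and $e\cdot F$ are nonnegative with sum zero, and $N\cdot N\ge0$. By \eqref{eq:hodge} the class of $N$ is a positive integer multiple of $e$, so $F=0$. Two general members of $|e|$ are therefore disjoint and define a map $\pi:X\to\PP^1$. By \eqref{eq:hodge} again, the class of each connected component of a fiber is a positive integer multiple of $e$. So the fibers are connected, and of arithmetic genus one by adjunction. Hence $h^0(e)=h^0(\PP^1,\Ocal(1))=2$ and $h^1(e)=0$.

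(2) A component $C$ of a non-integral fiber satisfies $C\cdot e=0$ and $0<C\cdot\kappa<e\cdot\kappa$. By \eqref{eq:hodge} its class is a root, and this projects to a root of $L$ orthogonal to $z$. Conversely, a root $v\in L$ orthogonal to $z$ has type $(1,1)$, so $v$ or $-v$ is the class of an effective divisor. This divisor is supported in fibers, because $v\cdot e=0$. Since $v\notin\ZZ e$, these fibers are not all integral.

(3) The root $\sigma$ has type $(1,1)$ and $\sigma\cdot e=1$. So it is the class of an effective divisor, which consists of a section $C$ and some number $k$ of fibers. From $-2=C\cdot C=-2-2k$ we get $k=0$. An irreducible curve of negative square is determined by its class.
\end{proof}

Part (1) also works in families. In a smooth family of marked K3 surfaces on which $e$ has type $(1,1)$, the line bundles of class $e$ form, locally on the base, a smooth family. By Kodaira--Spencer \cite{KS}, if $H^1$ and $H^2$ vanish for one member of a smooth family of line bundles, then nearby the spaces $H^0$ form a smooth vector bundle. Thus two sections without a common zero extend to two such sections nearby. It follows that \emph{the locus where $e$ is a fiber class is open, and over it the fibrations form a smooth map to a $\PP^1$-bundle}.

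\section{Topology of $\Mprim$: proof of Theorem \ref{thm:main}(2)}\label{sec:prim}

\subsection{Coordinates}

Let $P\in\Gr_3^+(H_\RR)$. As $P^\perp$ is negative definite, $e$ is not orthogonal to $P$. So $\Pi:=P\cap e^\perp$ is a $2$-plane, and there is a unique $\kappa\in P\cap\Pi^\perp$ with $\kappa\cdot e=1$. Write $\kappa=E_b(f+te)$ as in \eqref{eq:kappa}. The plane $z:=E_{-b}\Pi$ is orthogonal to $e$ and to $f+te$. It therefore lies in $L_\RR$, and it is the projection of $\Pi$. We have inverted the map
\[
D\times L_\RR\times(0,\infty)\to\Gr_3^+(H_\RR),\qquad (z,b,t)\mapsto E_b\big(z\oplus\RR(f+te)\big),
\]
which is thus a diffeomorphism. We write $P=(z,b,t)$. An element $E_c\gamma$ of $\G_e$ takes $(z,b,t)$ to $(\gamma z,\gamma b+c,t)$.

For $P\in\Tcal$, let $X_P$ be the marked K3 surface given by the metric of period $P$ and the ray through $\kappa$. This is the only ray for which $e$ has type $(1,1)$ and positive area. If the metric is scaled so that $e$ has area $1$, then its K\"ahler class is $\kappa$ and its volume is $t$. Put
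\[
\Tcal_e:=\{P\in\Tcal: e\text{ is a fiber class on }X_P\}.
\]
By \S\ref{sub:fiber} this set is open and carries a $\G_e$-equivariant family of triples $(g,J,\pi)$. Any family of triples as in $\Mprim$ over a simply connected base has a marking that takes the fiber class to $e$, unique up to $\G_e$. The marked metric then determines $J$, as just noted, and $\pi$, by Lemma \ref{lem:fiber}(1). So Theorem \ref{thm:torelli} shows that the family over $\Tcal_e$ is universal: $\Mprim=\G_e\bs\Tcal_e$.

\subsection{Shrinking the fibers}

The following proposition is the main step of the paper.

\begin{proposition}[{\bf The shape of $\Tcal_e$}]\label{prop:shrink}
We have
\[
Y\times(1,\infty)\subset\Tcal_e\subset Y\times(0,\infty).
\]
If $(z,b,t)\in\Tcal_e$ and $t'>t$, then $(z,b,t')\in\Tcal_e$.
\end{proposition}

\begin{proof}
Let $P=(z,b,t)$. The roots orthogonal to $e$ are the vectors $v+me$ with $v$ a root of $L$ and $m\in\ZZ$. Since $E_{-b}(v+me)=v+(m+v\cdot b)e$, such a root is orthogonal to $P$ exactly when $v\perp z$ and $m+v\cdot b=0$. So $(z,b)\in Y$ if and only if no root is orthogonal to both $e$ and $P$. This gives the second inclusion.

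Now let $(z,b)\in Y$ and $t>1$. Let $\alpha\in H\cap\Pi^\perp$ satisfy $\alpha\cdot\alpha\ge-2$ and $n:=\alpha\cdot e\neq0$. Applying \eqref{eq:hodge} to $\alpha-n\kappa$ gives
\begin{equation}\label{eq:key}
2n\,(\alpha\cdot\kappa)\ \ge\ \alpha\cdot\alpha+2tn^2\ >\ 0 .
\end{equation}
So a root with $n\ne0$ is not orthogonal to $P$ either, and $P\in\Tcal$. An irreducible curve on $X_P$ has positive product with $\kappa$, so by \eqref{eq:key} it cannot have negative product with $e$. Thus $e$ is nef, and $P\in\Tcal_e$.

Finally, let $P=(z,b,t)\in\Tcal_e$, with fibration $\pi:X_P\to S$. Choose a K\"ahler form $\omega$ of class $\kappa$ and an area form $\eta$ on $S$ of total area $1$. Then $\omega+(t'-t)\pi^*\eta$ is a K\"ahler form on the same fibered surface, of class $E_b(f+t'e)$. The Ricci-flat metric in this class has period $(z,b,t')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
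By the proposition, moving $t$ linearly to $2$ is a $\G_e$-equivariant deformation retraction of $\Tcal_e$ onto $Y\times\{2\}$. The space $Y$ is the complement, in the contractible manifold $D\times L_\RR$, of a locally finite union of submanifolds of codimension $3$. So $\Tcal_e$ is connected and simply connected. The maps $\Mprim\to\MKE\to\MRF$ thus come from maps of simply connected manifolds that are equivariant for $\G_e\subset\G=\G$.
\end{proof}

\subsection{The product structure}

Since $\G_e$ acts properly discontinuously, $\Tcal_e$ has a complete invariant Riemannian metric. Each fiber of $\Tcal_e\to Y$ is an open interval containing $t=2$. It is closed in $\Tcal_e$, so it has infinite length in both directions. Replacing $t$ by the signed length from $t=2$ therefore gives a $\G_e$-equivariant diffeomorphism $\Tcal_e\cong Y\times\RR$ over $Y$.

By Lemma \ref{lem:fiber}(2), the integral fibrations are those with $z\in D^\circ$, and the part of $Y$ over $D^\circ$ is all of $D^\circ\times L_\RR$. Hence
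\begin{equation}\label{eq:product}
\Mprim\cong(\G_e\bs Y)\times\RR,\qquad \Mint\cong\G_e\bs(D^\circ\times L_\RR\times\RR).
\end{equation}

\section{Periods of elliptic fibrations: proof of Theorem \ref{thm:main}(3)}\label{sec:ell}

Consider an integral elliptic fibration, or a family of them over a simply connected base. Mark it so that the fiber class is $e$. The sum of the section class and $e$ is isotropic, so by \eqref{eq:kappa} it equals $E_b(f)$ for some $b\in L$. We may therefore arrange that the section class is $\sigma$, and the marking is then unique up to $\G(e)$.

The class $\sigma+3e=f+2e$ has square $4$. It has degree $1$ on the section and on the fibers, and degree at least $3$ on every other irreducible curve. By Nakai's criterion it is ample, so the preferred metric is defined. As $\Pi$ is orthogonal to $e$ and $\sigma$, the period of this metric is $(z,0,2)$, with $z=\Pi\in D^\circ$.

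Conversely, let $z\in D^\circ$. Then $(z,0,2)\in\Tcal_e$ by Proposition \ref{prop:shrink}. By Lemma \ref{lem:fiber} the corresponding fibration is integral and has a unique section of class $\sigma$. Since $h^0(\sigma)=1$ and $h^1(\sigma)=h^2(\sigma)=0$, this section varies smoothly with $z$, as in \S\ref{sub:fiber}. So the family over $D^\circ\times\{0\}\times\{2\}$ is universal, and
\[
\Mintell=\G(e)\bs D^\circ .
\]
By Baily--Borel \cite{BB}, the arithmetic quotient $\G(e)\bs D$ is quasi-projective. The roots of $L$ form one orbit, so the complement of $\G(e)\bs D^\circ$ is the image of a single symmetric subdomain $D_v$. It is thus an irreducible locally symmetric hypersurface.

The fiberwise involution is defined on the whole family over the connected space $D^\circ$, so it acts on $H$ through a single element of $\G(e)$. It changes the sign of the holomorphic $2$-form, so this element is $-1$ on every plane $z\in D^\circ$. These planes span $L_\RR$. \qed

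\section{The universal Jacobian fibration: proof of Theorem \ref{thm:main}(4)}\label{sec:jac}

We use two standard facts. First, the Jacobian of a genus one fibration $\pi$ depends only on the local system $R^1\pi_*\ZZ$ over the regular values and the Hodge decompositions of its stalks, and an elliptic fibration is its own Jacobian \cite[Ch.~V]{BHPV}. Second, let $\Omega'$ be a closed complex $2$-form on a $4$-manifold, with $\Omega'\wedge\Omega'=0$ and $\Omega'\wedge\overline{\Omega'}$ nowhere zero. Then $\Omega'$ is holomorphic for a unique complex structure, whose $(1,0)$-forms are the $\theta$ with $\theta\wedge\Omega'=0$ (see \cite[\S2]{BDV}).

\begin{proposition}[{\bf The period of the Jacobian}]\label{prop:jac}
Let $P=(z,b,t)\in\Tcal_e$ with $z\in D^\circ$. The Jacobian of $\pi:X_P\to S$ is the integral elliptic fibration with period $z$. It has the same discriminant as $\pi$.
\end{proposition}

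\begin{proof}
Let $\Omega\ne0$ be a holomorphic $2$-form on $X_P$, and let $\eta$ be an area form on $S$ of total area $1$. Following \cite{GW}, put
\[
\Omega':=\Omega-([\Omega]\cdot f)\,\pi^*\eta .
\]
The products of $\pi^*\eta$ with $\Omega$, with $\overline\Omega$ and with itself all vanish. So $\Omega'\wedge\Omega'=0$ and $\Omega'\wedge\overline{\Omega'}=\Omega\wedge\overline\Omega$, and $\Omega'$ turns the same marked manifold into a K3 surface $X'$. For a local coordinate $s$ on $S$ we have $\pi^*ds\wedge\Omega'=0$, so $\pi$ is holomorphic on $X'$. The forms $\Omega$ and $\Omega'$ have the same contraction with any vector in the kernel of $d\pi$, so the smooth fibers keep their complex structures. Hence $X_P$ and $X'$ have the same Jacobian.

The class $[\Omega']=[\Omega]-([\Omega]\cdot f)e$ is the projection of $[\Omega]$ to $L_\CC$, so the $2$-plane of $X'$ is $z$. By Lemma \ref{lem:fiber}, the fibration of $X'$ is integral and has a section of class $\sigma$. It is therefore that Jacobian. The multiplicities of the discriminant are the Euler characteristics of the fibers, and these have not changed.
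\end{proof}

The construction applies to families, as $\eta$ can be chosen to depend smoothly on parameters. So in terms of \eqref{eq:product}, the map $\jac$ is the projection
\[
\G(e)\bs(D^\circ\times L_\RR/L\times\RR)\longrightarrow\G(e)\bs D^\circ ,
\]
and by \S\ref{sec:ell} the inclusion of $\Mintell$ is its zero section. This completes the proof of Theorem \ref{thm:product}. The projection is the product of the stated torus bundle with $\RR$. Lifting the action of $L\rtimes\G(e)$ to the universal cover of $D^\circ\times L_\RR\times\RR$ gives the group $L\rtimes\widetilde\G(e)$. This proves Theorem \ref{thm:main}(4). \qed

\section{Singular fibers: proofs of Theorems \ref{thm:main}(1) and \ref{thm:deg}}

We recall the Weierstrass form \cite{Mi}. Contracting the fiber components that miss the section turns an elliptic K3 surface into a surface
\[
y^2=x^3+A(s)x+B(s),
\]
where $A$ and $B$ are binary forms of degrees $8$ and $12$, written in an affine coordinate $s$. The pair $(A,B)$ is unique up to linear changes of coordinates, and can locally be chosen holomorphically in a holomorphic family. The integral fibrations correspond to the Zariski open set $W\subset\CC^{22}$ of pairs for which this surface is smooth. Their discriminant is $4A^3+27B^2$, and their cuspidal fibers lie over the common zeros of $A$ and $B$.

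We also use the local Torelli theorem \cite[Ch.~VIII]{BHPV}: the small deformations of a marked elliptic K3 surface on which $e$ and $\sigma$ keep type $(1,1)$ form a holomorphic family, parametrized through their periods by an open subset of $D$.

\subsection{Cuspidal fibers}\label{sub:cusp}

By these facts, the surjection $W\to\Mintell$ has a local holomorphic section through every point, so it is a submersion. The cuspidal locus $R\subset W$ is cut out by the resultant of $A$ and $B$, an irreducible polynomial. It is nonempty, as it contains $(0,B)$ when $B$ has simple zeros. Hence $\Mnodell$ is the complement of an irreducible hypersurface in $\Mintell$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We have just seen that $\Mnodell$ is open and connected. By Proposition \ref{prop:jac} its preimage under the bundle $\jac$ is $\Mnod$, which is therefore open and connected as well. The orbifolds $\Mcal_{(24)}\subset\Mcal_{(24)}^{\le2}$ are quotients of Zariski open subsets of $\PP^{24}$, hence connected. The local sections show that the discriminant is a morphism. The other spaces and maps were treated in \S\ref{sub:torelli} and \S\S\ref{sec:prim}--\ref{sec:jac}.
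\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}(1)]
By Theorem \ref{thm:product} the map in question is
\[
L\rtimes\porb(\Mnodell)\to L\rtimes\porb(\Mintell).
\]
So it is onto, and its kernel is normally generated by a meridian of the cuspidal hypersurface. We take the image of a meridian of $R$.

For general $(A,B)\in R$ there is just one common zero, say $s=0$, and it is a simple zero of $B$. The resultant of $A+u$ and $B$ vanishes simply at $u=0$, so a small circle $|u|=\varepsilon$ is a meridian. Use $\zeta=B(s)$ as a coordinate near $s=0$. The two nearby points of the discriminant satisfy $27\zeta^2=-4(u+O(\zeta))^3$, so that
\[
\zeta=\pm(-4u^3/27)^{1/2}\,(1+o(1)).
\]
They make three half turns as $u$ goes once around $0$, and they merge at the cuspidal fiber. The other $22$ points stay in disjoint small disks.
\end{proof}

\subsection{Fibers of type ${\rm I}_2$}

\begin{proof}[Proof of Theorem \ref{thm:deg}(2)]
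Let $z\in D_v$ be orthogonal to no root of $L$ other than $\pm v$. Then $(z,v/4)\in Y$, so $P=(z,v/4,2)$ lies in $\Tcal_e$. The surface $X=X_P$ has $\Pi=z$ and $v\cdot\kappa=-\frac12$. By Lemma \ref{lem:fiber}(2) and its proof, $X$ has a non-integral fiber, and the components of such fibers have classes $\alpha=\pm v+me$ with $0<\alpha\cdot\kappa<1$. Only $-v$ and $v+e$ qualify. So there is exactly one such fiber, consisting of two smooth rational curves with intersection number $2$. The effective class $\sigma$ has a section as a component, of class $\sigma+kv+me$ say. This section has product $2k\in\{0,1\}$ with $-v$ and has square $-2$, so its class is $\sigma$.

The Weierstrass model of $X$ thus has one singularity, an ordinary double point. Moving it to the origin gives an equation
\[
y^2=F(x,s)=x^3+p(s)x^2+s\,q(s)x+s^2r(s),
\]
with $p,q,r$ forms of degrees $4,7,10$. The fiber of $X$ over $s=0$ has type ${\rm I}_2$ exactly when $p(0)\ne0$; otherwise its two components are tangent. A general small perturbation of $(p,r)$ makes $p(0)\neq0$. It also removes all cuspidal fibers, which lie over the common zeros of $p^2-3sq$ and $p^3-27s^2r$. The double point persists, so the period stays in $D_v$. Tangency, a closed analytic condition on the deformations of $X$ over $D_v$, therefore fails at a general point. This proves the first assertion.

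Replace $F$ by such a perturbation. By the Morse lemma with a parameter, there are coordinates $\xi(x,s)$ and $\zeta(s)$ at the origin in which the surface $y^2=F+u$ becomes
\[
\xi^2+\zeta^2+y^2=u .
\]
For small $u\neq0$ this is a nodal elliptic K3 surface, with two of its singular fibers over $\zeta=\pm\sqrt u$. So the loop $|u|=\varepsilon$ traces out an elementary braid whose arc collapses at the ${\rm I}_2$ fiber.

Put $u=w^2$. Atiyah's simultaneous resolution \cite{At} gives a holomorphic family of elliptic K3 surfaces $X_w$ with $X_0=X$. For $w\ne0$, the class $\pm v$ of the exceptional curve is represented in $X_w$ by $wS^2$, where $S^2\subset\RR^3$ is the unit sphere. The holomorphic $2$-form $dx\wedge ds/y$ is a unit times $d\xi\wedge d\zeta/y$. The latter is homogeneous of degree one and restricts to the area form of $S^2$. Hence
\[
\int_{wS^2}\frac{dx\wedge ds}{y}=cw+O(w^2),\qquad c\neq0 .
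\]
So the periods of the $X_w$ form a disk transverse to $D_v$. Its boundary is a meridian of $D_v$, and it is the square of the loop above. Since $D$ is contractible, $\pi_1(D^\circ)$ is generated by meridians. These are all conjugate in $\widetilde\G(e)$, because the hypersurface in $\G(e)\bs D$ is irreducible.
\end{proof}

\end{document}
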